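\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sgp}[1]{^{\langle #1\rangle}}

\title[The sharp $\ell^p$ bound for the sampled mixed Riesz transform]
{The sharp $\ell^p$ bound for the sampled mixed Riesz transform in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that convolution with the kernel $\frac2\pi n_1n_2/|n|^4$ has norm exactly $p^\star-1$ on $\ell^p(\Z^2)$ for every $1<p<\infty$. This is the planar off-diagonal case of a conjecture of Ba\~nuelos and Kim, which is known to fail in high dimensions. The operator is a projected martingale transform followed by convolution with a kernel of mass one. That kernel changes sign, so the bound does not follow by averaging. We control its negative part by comparing nonlinear Dirichlet forms, uniformly in $p$, with the help of the gap in Burkholder's majorisation.
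\end{abstract}

\maketitle

\section{Introduction}

The oldest way to discretise a singular integral is to sample its kernel on the lattice. For the Hilbert transform, the $\ell^p$ boundedness of the resulting operator goes back to M.~Riesz~\cite{Riesz}. Calder\'on and Zygmund~\cite{CZ} observed that his argument works in every dimension. It bounds the discrete norm by the continuous norm plus a constant. To decide whether this constant is really needed is much harder, because the sampled kernel no longer solves the differential equations on which the sharp continuous estimates rest.

In dimension one the question remained open for ninety years, until Ba\~nuelos and Kwa\'snicki~\cite{BK} showed that the discrete Hilbert transform has Pichorides' norm $\cot(\pi/(2p^\star))$, see~\cite{Pich}. They construct an auxiliary operator from orthogonal martingales and prove that the sampled transform is its convolution with a probability kernel. Ba\~nuelos, Kim and Kwa\'snicki~\cite{BKK} extended the construction of the auxiliary operator to first-order Riesz transforms on $\Z^d$.

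For second-order Riesz transforms the relevant constant is Burkholder's $p^\star-1$, see~\cite{B84}. The operators $2R_1R_2$ and $R_1^2-R_2^2$ have exactly this norm on $L^p(\R^d)$. The upper bound is due to Nazarov--Volberg~\cite{NV} and Ba\~nuelos--M\'endez-Hern\'andez~\cite{BMH}, and the lower bound to Geiss--Montgomery-Smith--Saksman~\cite{GMSS}. Ba\~nuelos and Kim~\cite{BKim} constructed probabilistic lattice operators with the same norm, and showed that these differ from the sampled transforms by summable kernels. They conjectured that the sampled transforms have the continuous norms as well.

In 2026 Shao, Tang and Xu~\cite{STX} in the first-order case, and Tang and Xu~\cite{TX} in the second-order case, proved that the norms of the sampled transforms tend to infinity with the dimension. The conjecture is therefore false for large $d$. Their results do not decide the low dimensions. In the plane, the best upper bound in the literature that we know of for the sampled version of $2R_1R_2$ is $p^\star-1+C$, with an absolute constant $C$, see~\cite{BKim,TX}.

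Riesz transforms built from finite differences form a different family, for which martingales are directly available. Domelevo and Petermichl obtained the sharp bound for the diagonal ones in~\cite{DP14} and for the mixed ones in~\cite{DP26}. In the mixed case the transform exchanges two jumps and differential subordination is lost. They recover Burkholder's constant by inserting intermediate points, so that every chord has slope $\pm1$.

In this paper we prove the conjecture for the mixed transform in the plane, for all $1<p<\infty$. We also check that its diagonal part fails in the plane when $p$ is close to $2$. Our method does not cover any dimension $d\ge3$.

As in~\cite{BK}, we factor the sampled operator as $WT$, where $T$ obeys the martingale bound and $W$ is a kernel of mass one. We take for $T$ the mixed Riesz transform of the classical nine-point Laplacian~\cite{Collatz}, and we estimate it with a three-point version of the intermediate point argument of~\cite{DP26}. The nine-point stencil is so accurate on harmonic functions that $W$ is explicit and decays like $|n|^{-8}$.

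The obstacle is that $W$ is not positive. Its largest negative entries can be moved into the martingale transform. The others produce long-range Dirichlet forms $\cE(G,|G|^{p-2}G)$ with the wrong sign, where $G$ is the transformed function. The usual comparison of such forms with the nearest neighbour form loses a factor of order $p$, and is good enough only in a bounded range of exponents. For large $p$ we use the fact that $G$ is not arbitrary. Its increments are controlled by the input $f$, and $(p-1)|f|$ cannot be much larger than $|G|$ without opening a gap in Burkholder's majorisation. This gives a comparison that is uniform in $p$. The only numerical input of substance is a table of $21$ values of a rational function.

\section{Notations and main results}

\subsection{Notations and operators}

For $k\in\Z^2$ we write $|k|$ for the Euclidean norm, $|k|_1=|k_1|+|k_2|$, and
\[
\tau_kf(x)=f(x+k),\qquad \nabla_k=\tau_k-I.
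\]
The canonical basis is $e_1,e_2$, and $\langle f,g\rangle=\sum_xf(x)g(x)$. We identify an even kernel $\mu$ with the convolution operator $\sum_k\mu(k)\tau_k$. Thus products of kernels are convolutions, while inequalities between kernels are meant pointwise. A kernel is \emph{invariant} if it is unchanged by the eight symmetries of the square. For real $X$ we put $X\sgp{r}=|X|^r\operatorname{sgn}X$.

Let $S$, $J$ and $S_2$ be the sums of the four shifts by $(\pm1,0),(0,\pm1)$, by $(\pm1,\pm1)$, and by $(\pm2,0),(0,\pm2)$ respectively. Then
\begin{equation}\label{eq:S2}
S^2=4I+2J+S_2.
\end{equation}
The mixed difference and the nine-point Laplacian are
\[
D=\tau_{(1,1)}+\tau_{(-1,-1)}-\tau_{(1,-1)}-\tau_{(-1,1)},\qquad L=4S+J-20I.
\]
We shall also use the two operators
\begin{equation}\label{eq:TB}
T=3D(-L)^{-1},\qquad B=\tfrac{23}{24}I+\tfrac1{48}S-\tfrac1{96}J .
\end{equation}
The kernel $B$ has mass one. The operator $T$ is defined on $\ell^2(\Z^2)$ by its bounded symbol
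\[
\widehat T(\xi)=\frac{-3\sin\xi_1\sin\xi_2}{5-2\cos\xi_1-2\cos\xi_2-\cos\xi_1\cos\xi_2}.
\]

\subsection{Sampled second order Riesz transforms and main results}

Following~\cite{BKim}, let $R^{(jk)}_{\dis}$ be the convolution on $\Z^2$ with the kernel $\pi^{-1}n_jn_k/|n|^4$, set equal to zero at the origin. We write
\[
\kappa(n)=\frac{n_1n_2}{|n|^4},\qquad\kappa(0)=0,\qquad K=\frac2\pi\,\kappa=2R^{(12)}_{\dis}.
\]
Up to sign, $K$ is the imaginary part of the sampled Beurling--Ahlfors kernel $-1/(\pi z^2)$. As usual, $p^\star=\max\{p,p/(p-1)\}$.

\begin{theorem}\label{thm:main}
For every $1<p<\infty$,
\[
\bigl\|2R^{(12)}_{\dis}\bigr\|_{\ell^p(\Z^2)\to\ell^p(\Z^2)}=p^\star-1.
\]
\end{theorem}

This is the first assertion of~\cite[Conjecture~1.4]{BKim} for $d=2$. Equivalently, the constant is best possible in the inequality of Hilbert type
\[
\Bigl|\sum_{m\ne n}\frac{(m_1-n_1)(m_2-n_2)}{|m-n|^4}\,f(m)\,g(n)\Bigr|\le\frac\pi2\,(p^\star-1)\,\|f\|_p\,\|g\|_{p/(p-1)}.
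\]

\begin{remark}\label{rem:red}
The lower bound $\|2R^{(12)}_{\dis}\|_{\ell^p\to\ell^p}\ge p^\star-1$ is part of~\cite[Theorem~1.1]{BKim}, and rests on~\cite{GMSS}. Only the upper bound is new. Since $K$ is even, duality reduces it to $p\ge2$. Since $K$ is real, its norms on real and complex $\ell^p$ agree. By density it is therefore enough to prove
\begin{equation}\label{eq:goal}
\|Kf\|_p\le(p-1)\|f\|_p\qquad\text{for $p\ge2$ and real $f\in\ell^2(\Z^2)$.}
\end{equation}
Note that $\ell^2\subset\ell^p$ in this range.
\end{remark}

The conjecture has two more assertions. The one about $R^{(jj)}_{\dis}$ fails because this operator is unbounded~\cite{TX}. The remaining one fails in the plane for $p^\star<2.09$, by the following computation. It amounts to evaluating the symbol at a half period, as is done in~\cite{TX} for large $d$, and we include it for completeness.

\begin{proposition}\label{prop:real}
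For every $1<p<\infty$,
\[
\bigl\|R^{(11)}_{\dis}-R^{(22)}_{\dis}\bigr\|_{\ell^p(\Z^2)\to\ell^p(\Z^2)}\ge\frac\pi6+2\pi\sum_{m\ge1}\frac{\cosh\pi m}{\sinh^2\pi m}>1.09.
\]
\end{proposition}

From now until Subsection~\ref{sec:real} we fix $p\ge2$ and write $C_p=p-1$.

\section{The nine-point Riesz transform}

\subsection{The Burkholder functional}

Set
\[
V(x,y)=|y|^p-C_p^p|x|^p,\qquad U_0(x,y)=\alpha_p\bigl(|y|-C_p|x|\bigr)\bigl(|x|+|y|\bigr)^{p-1},\qquad\alpha_p=p\Bigl(1-\frac1p\Bigr)^{p-1}.
\]
We use Burkholder's majorisation $U_0\ge V$ on $\R^2$, see~\cite{B91}. We need a majorant that is convex in $y$ and stays well above $V$ where $|x|$ is large. The function $U_0$ lacks the first property and the least majorant lacks the second. We therefore flatten $U_0$ and define
\[
U(x,y)=\begin{cases}
U_0(x,y),&|y|\ge(p-2)|x|,\\[2pt]
U_0\bigl(x,(p-2)|x|\bigr)=-(1-1/p)^{p-2}C_p^p|x|^p,&|y|<(p-2)|x|.
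\end{cases}
\]

\begin{lemma}\label{lem:U}
The function $U$ is of class $C^1$ and has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U\ge V$, and $U(x,0)\le0$.
\item $U$ is concave along every line of slope $\pm1$.
\item $U$ is convex in $y$.
\item If $p\ge10$, then $U(x,y)\ge-\frac12C_p^p|x|^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=2$ we have $U=V=y^2-x^2$, so let $p>2$. For $x,y>0$,
\[
\partial_xU_0=-\alpha_pp(p-1)x(x+y)^{p-2},\qquad\partial_yU_0=\alpha_pp\bigl(y-(p-2)x\bigr)(x+y)^{p-2}.
\]
The first vanishes at $x=0$ and the second at $y=(p-2)x$, so $U$ is $C^1$. Both (b) and (c) can thus be checked on each piece. They are clear on the flat piece. On the other piece they follow from
\begin{align*}
(\partial_x\pm\partial_y)^2U_0&=-\alpha_pp(p-1)(p-2)(1\pm1)^2x(x+y)^{p-3},\\
\partial_y^2U_0&=\alpha_pp(p-1)\bigl(y-(p-3)x\bigr)(x+y)^{p-3}.
\end{align*}
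On the flat piece $V(x,y)\le V(x,(p-2)|x|)\le U(x,y)$, which gives (a). Finally $U(x,y)\ge U(x,0)$, and $(1-1/p)^{p-2}\le e^{-4/5}<\frac12$ when $p\ge10$. This gives (d).
\end{proof}

Let $\cC$ be the class of real convolution operators $R$, bounded on $\ell^2(\Z^2)$, such that
\[
\sum_{x\in\Z^2}U\bigl(f(x),Rf(x)\bigr)\le0\qquad\text{for all real }f\in\ell^2(\Z^2).
\]
By Lemma~\ref{lem:U}, the class $\cC$ is convex and contains $0$, and its members satisfy $\|Rf\|_p\le C_p\|f\|_p$. It is closed under strong limits in $\ell^2$, because $|\nabla U(x,y)|\lesssim(|x|+|y|)^{p-1}$.

\subsection{A three-point step}

The next lemma adds one step to a martingale transform. The exchange of two values and the passage through their midpoint are taken from~\cite[Section~5.4]{DP26}.

\begin{lemma}\label{lem:step}
Let $0\le\beta\le\frac12$ and
\[
\Pi_\beta=(1-4\beta+6\beta^2)I+\beta(1-2\beta)S+\tfrac12\beta^2J.
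\]
If $R\in\cC$, then $\Pi_\beta R+\frac12\beta(1-\beta)D\in\cC$.
\end{lemma}

\begin{proof}
Fix $\sigma=\pm1$. Consider the shifts $k_0=0$, $k_1=e_1$, $k_2=-\sigma e_2$ with weights $\beta_0=1-2\beta$, $\beta_1=\beta_2=\beta$, and let $A=\sum_i\beta_i\tau_{k_i}$. Let $i\mapsto i'$ fix $0$ and exchange $1$ and $2$. Given $f,g\in\ell^2$ and a site $x$, put $f_i=f(x+k_i)$ and
\[
v_i=\bigl(f_i,\ g(x)+\sigma(f_{i'}-Af(x))\bigr)\in\R^2,\qquad i=0,1,2.
\]
The chord $[v_1,v_2]$ has direction $(1,-\sigma)$. Its midpoint $v_*$ and the point $v_0$ lie on the line with direction $(1,\sigma)$ through $(Af(x),g(x))$, and this last point equals $(1-2\beta)v_0+2\beta v_*$. Two applications of Lemma~\ref{lem:U}(b) give
\[
\sum_i\beta_iU(v_i)\le(1-2\beta)U(v_0)+2\beta U(v_*)\le U\bigl(Af(x),g(x)\bigr).
\]
We sum over $x$ and replace $x$ by $x-k_i$ in the $i$-th term. All three terms then have first argument $f(x)$, and Lemma~\ref{lem:U}(c) yields
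\[
\sum_xU\bigl(f,\ A^*g+\sigma(E-A^*A)f\bigr)\le\sum_xU(Af,g),\qquad E=\sum_i\beta_i\tau_{k_{i'}-k_i}.
\]
With $g=RAf$ the right-hand side is non-positive, so $A^*AR+\sigma(E-A^*A)\in\cC$. Now
\[
E=(1-2\beta)I+\tfrac12\beta(J+\sigma D),\qquad A^*A=\Pi_\beta+\tfrac12\sigma\beta^2D,
\]
and it remains to average over $\sigma=\pm1$.
\end{proof}

\begin{lemma}\label{lem:T}
The operators $T$ and $BT$ belong to $\cC$.
\end{lemma}

\begin{proof}
For $\beta=\frac14$ we have $\Pi_\beta=I+L/32$ and $\frac12\beta(1-\beta)=\frac3{32}$. Starting from $R=0$ and applying Lemma~\ref{lem:step} $n$ times, we get
\[
\tfrac3{32}D\sum_{j<n}\Pi_{1/4}^j=(I-\Pi_{1/4}^n)T\in\cC.
\]
The symbol of $\Pi_{1/4}$ lies in $[0,1)$ away from the origin, so these operators converge strongly to $T$. Hence $T\in\cC$. One more step with $\beta=\frac18$, together with $D=-LT/3$, shows that $\cC$ contains $(\Pi_{1/8}-\frac7{384}L)T$. This operator is $BT$.
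\end{proof}

\section{Factorisation of the sampled kernel}

\subsection{The factorisation formula}

Let $\varphi=L\kappa$. This function is odd in each variable and symmetric in the two variables. With $z=n_1+in_2$ we have $\kappa=-\frac12\operatorname{Im}z^{-2}$. If $\max(|n_1|,|n_2|)\ge2$, then
\[
L(z^{-1})=\frac{16z^3}{z^4-1}+\frac{4z^3}{z^4+4}-\frac{20}z=\frac{80}{z(z^4-1)(z^4+4)},
\]
and differentiation in $z$ gives
\begin{equation}\label{eq:phi}
\varphi(n)=-40\operatorname{Im}\frac{9z^8+15z^4-4}{z^2(z^8+3z^4-4)^2}.
\end{equation}
In particular
\begin{equation}\label{eq:decay}
|\varphi(n)|\le362\,|n|^{-10}\qquad\text{for }|n|\ge7.
\end{equation}

For $n_1,n_2\ge1$ let $\chi_n$ be the indicator of the set of those $k$ for which $n_1-|k_1|$ and $n_2-|k_2|$ are both positive and odd. This set has $n_1n_2$ points. Define
\begin{equation}\label{eq:w}
w=-\sum_{n_1,n_2\ge1}\varphi(n)\chi_n,\qquad W=\frac2{3\pi}\,w.
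\end{equation}
By~\eqref{eq:decay} these are summable invariant kernels.

\begin{lemma}\label{lem:factor}
One has $K=WT$ on $\ell^2(\Z^2)$, and $\sum_kW(k)=1$.
\end{lemma}

\begin{proof}
On the open first quadrant $D\chi_n$ is the indicator of the point $n$. Hence $Dw=-\varphi$ there, and by oddness everywhere. Since $w\in\ell^1$ and $\kappa\in\ell^2$, we may take Fourier transforms in $Dw=-L\kappa$. We obtain $\widehat\kappa=\frac13\widehat w\,\widehat T$ almost everywhere, which is the first claim.

Let $Y(x)=x_1x_2$, so that $LY=0$ and $\sum_kw(k)=-\frac14\sum_{n\in\Z^2}Y(n)\varphi(n)$. Take $\psi\in C_c^\infty(\R^2)$ equal to $1$ on the disc of radius $2$. Then
\[
\sum_n\psi(n/r)Y(n)\varphi(n)=\sum_n\kappa(n)\,L\bigl[\psi(\cdot/r)Y\bigr](n).
\]
As $r\to\infty$, the last factor vanishes unless $|n|\asymp r$, and it equals $6\Delta(\psi Y)(n/r)+O(r^{-2})$. The function $\kappa$ is harmonic and homogeneous of degree $-2$ on $\R^2\setminus\{0\}$. The right-hand side therefore converges to
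\[
6\int_{|x|>1}\kappa\,\Delta(\psi Y)\,dx=-24\int_0^{2\pi}\cos^2\theta\sin^2\theta\,d\theta=-6\pi,
\]
by Green's formula. Thus $\sum_kw(k)=3\pi/2$.
\end{proof}

\subsection{Moments of the factor}

We measure the size of a non-negative even kernel $\mu$ by the polynomial
\[
\cM(\mu)=\sum_k\mu(k)\bigl(1+|k|_1s\bigr)\bigl(1+|k|^2t\bigr)=M_0(\mu)+M_1(\mu)\,s+M_2(\mu)\,t+M_3(\mu)\,st.
\]
We compute modulo $s^2$ and $t^2$, and write $\preceq$ for inequality of all four coefficients. For two such kernels,
\begin{equation}\label{eq:submult}
\cM(\mu\nu)\preceq\cM(\mu)\,\cM(\nu).
\end{equation}
Indeed $|k+j|_1\le|k|_1+|j|_1$, and after this estimate the cross term of $|k+j|^2$ cancels by evenness. Note that
\[
\cM(S)=4(1+s)(1+t),\qquad\cM(J)=4(1+2s)(1+2t),\qquad\cM(S_2)=4(1+2s)(1+4t).
\]

\begin{lemma}\label{lem:moments}
One can write
\[
w=w_0\bigl(I+aS-bJ+H^+-H^-\bigr),
\]
where $w_0>4.297$, $0.0266<a<0.0267$, $0<b<0.0027$, and $H^\pm$ are non-negative invariant kernels with
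\begin{align*}
10^3\cM(H^+)&\preceq1.2+3.9s+8.4t+34.7st,\\
10^3\cM(H^-)&\preceq0.6+2.2s+6.0t+27.1st.
\end{align*}
\end{lemma}

\begin{proof}
Split $w=w'+w''$, where $w'$ collects the terms of~\eqref{eq:w} with $n_1,n_2\le6$. The values of $\varphi$ that enter $w'$ are rational numbers, given by $\varphi=L\kappa$ or, except at $(1,1)$, by~\eqref{eq:phi}. Each value of $w'$ is minus the sum of at most nine of them. Both are listed in Table~\ref{tab}, and $w'$ vanishes outside $[-5,5]^2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|rrrrrr}
$10^6\varphi(n)$&$n_1=1$&$2$&$3$&$4$&$5$&$6$\\\hline
$n_2=1$&$-4297500.00$&$-114497.04$&$-124.84$&$162.75$&$27.80$&$5.16$\\
$2$&&$11801.45$&$-404.27$&$-112.41$&$-10.73$&$-0.26$\\
$3$&&&$193.11$&$5.47$&$-6.13$&$-1.95$\\
$4$&&&&$10.77$&$1.39$&$-0.37$\\
$5$&&&&&$1.15$&$0.26$\\
$6$&&&&&&$0.19$\\[8pt]
$10^6w'(k)$&$k_1=0$&$1$&$2$&$3$&$4$&$5$\\\hline
$k_2=0$&$4297512.08$&$114738.95$&$-84.96$&$-173.09$&$-22.82$&$-3.48$\\
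$1$&&$-11586.32$&$409.83$&$102.45$&$9.08$&$0.44$\\
$2$&&&$-182.01$&$-5.18$&$4.98$&$1.68$\\
$3$&&&&$-10.22$&$-1.65$&$0.19$\\
$4$&&&&&$-1.15$&$-0.26$\\
$5$&&&&&&$-0.19$
\end{tabular}
\medskip
\caption{The near field. Each entry is within $0.01$ of its exact value.}\label{tab}
\end{table}

Put $w_0=w'(0,0)$, $a=w'(1,0)/w_0$ and $b=-w'(1,1)/w_0$. These numbers satisfy the stated bounds. Let $w'_\pm$ be the positive and negative parts of the restriction of $w'$ to the complement of $[-1,1]^2$. An entry of the table off the origin occurs four times if it lies on an axis or a diagonal, and eight times otherwise. Summation gives
\begin{equation}\label{eq:near}
\begin{aligned}
10^3\cM(w'_+)&\preceq4.24+13.9s+27.3t+96.8st,\\
10^3\cM(w'_-)&\preceq1.98+6.8s+17.2t+64.3st.
\end{aligned}
\end{equation}

We turn to $w''$. In the coordinate $i$, the support of $\chi_n$ consists of the midpoints of $n_i$ intervals that tile $[-n_i,n_i]$. By convexity, the averages of $|k_i|$, $k_i^2$, $|k_i|^3$ over it are at most $n_i/2$, $n_i^2/3$, $n_i^3/4$. The average of $|k|^2|k|_1$ is then at most
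\[
\tfrac1{12}(n_1+n_2)(3|n|^2-n_1n_2)=\tfrac1{12}|n|^3\sqrt{1+2\theta}\,(3-\theta)\le0.295\,|n|^3,\qquad\theta=\frac{n_1n_2}{|n|^2}\le\frac12.
\]
For $|n|\ge7$ it follows that
\[
\cM(\chi_n)\preceq n_1n_2|n|^3\Bigl(\frac1{343}+\frac{0.708}{49}\,s+\frac1{21}\,t+0.295\,st\Bigr).
\]
The function $\phi(r)=r(1+r^2)^{-7/2}$ is unimodal, with $\int_0^1\phi<0.165$ and $\max\phi<0.24$. Hence $\sum_{j=1}^m\phi(j/m)\le0.165m+0.24\le m/5$ for $m\ge7$. By~\eqref{eq:decay},
\[
\sum_{\substack{n_1,n_2\ge1\\\max(n_1,n_2)\ge7}}n_1n_2|n|^3|\varphi(n)|\le724\sum_{m\ge7}m^{-5}\sum_{j=1}^m\phi(j/m)\le\frac{724}5\cdot\frac1{3\cdot6.5^3}<0.176.
\]
Therefore
\begin{equation}\label{eq:far}
10^3\cM(|w''|)\preceq0.52+2.6s+8.4t+52st.
\end{equation}
Let $w''_\pm$ be the positive and negative parts of $w''$, and take $H^\pm=(w'_\pm+w''_\pm)/w_0$. The lemma follows from~\eqref{eq:near} and~\eqref{eq:far}.
\end{proof}

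\subsection{Correcting the sign}

The table and~\eqref{eq:far} show that $W(1,1)<0$. The kernel $B$ is negative at the same point and will absorb this entry. We remove the other negative entries by convolving $W$ with a correcting kernel.

\begin{lemma}\label{lem:corr}
Let $c=0.019$. There are summable non-negative invariant kernels $\Gamma$ and $P$, and a number $\lambda\ge0.32$, such that
\begin{equation}\label{eq:corr}
(I-cS+\Gamma)\,W=\lambda B+P,\qquad M_2(\Gamma)\le0.0152,\qquad M_3(\Gamma)\le0.049.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
N=bJ+H^-,\qquad\Gamma_0=caS_2+H^-+cSH^+,\qquad\Gamma=\Gamma_0\sum_{j\ge0}N^j.
\]
Lemma~\ref{lem:moments} and~\eqref{eq:submult} give
\begin{align*}
10^3\cM(\Gamma_0)&\preceq2.8+6.7s+14.9t+47.1st,\\
10^3\cM(N)&\preceq11.4+23.8s+27.6t+70.3st,\\
\sum_{j\ge0}\cM(N)^j&\preceq1.012+0.025s+0.029t+0.074st.
\end{align*}
Multiplying the first and third lines gives the bounds on $M_2(\Gamma)$ and $M_3(\Gamma)$.

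Since $w/w_0=I+aS+H^+-N$, identity~\eqref{eq:S2} and the definition of $\Gamma$ yield
\begin{align*}
(I-cS)\,w/w_0&=(1-4ca)I+(a-c)S-(b+2ca)J-\Gamma_0+H^++cSN,\\
\Gamma\,w/w_0&=\Gamma_0+\Gamma(aS+H^+).
\end{align*}
We add these and drop the non-negative terms. As $1-4ca>0.99$, $a-c>0.0075$ and $b+2ca<0.00375$, we obtain
\[
(I-cS+\Gamma)\,w/w_0\ge0.345\,I+0.0075\,S-0.00375\,J=0.36\,B.
\]
This is~\eqref{eq:corr} with $\lambda=0.36\cdot2w_0/(3\pi)>0.32$.
\end{proof}

\section{Dissipation and the sharp bound}

\subsection{The dissipation}

Fix a real $f\in\ell^2(\Z^2)$ and write
\[
G=Kf,\qquad g=BTf,\qquad h=G\sgp{p-1},\qquad u=G\sgp{p/2}.
\]
For $k\in\Z^2$ we consider the Dirichlet forms
\[
\cE_k=\langle\nabla_kG,\nabla_kh\rangle,\qquad\cQ_k=\|\nabla_ku\|_2^2,
\]
which are finite and non-negative. We set
\[
\cE=\cE_{e_1}+\cE_{e_2},\qquad\cQ=\cQ_{e_1}+\cQ_{e_2},\qquad\cN=\frac12\sum_k\Gamma(k)\,\cE_k.
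\]
We also keep track of the pointwise losses in Burkholder's majorisation and in the tangent line inequality for $|\cdot|^p$:
\[
\delta_1=U(f,g)-V(f,g),\qquad\delta_2=|g|^p-|G|^p-ph(g-G),\qquad\delta=\delta_1+\delta_2.
\]
These functions are non-negative and summable. The total dissipation is
\begin{equation}\label{eq:D}
\cD=\lambda\sum_x\delta(x)+p\,(c\,\cE-\cN).
\end{equation}
Its only negative term is the long-range form $\cN$.

\begin{lemma}\label{lem:diss}
For every $p\ge2$ and every real $f\in\ell^2(\Z^2)$ one has $\cD\ge0$.
\end{lemma}

We postpone the proof to Subsections~\ref{sec:small} and~\ref{sec:large}, and first deduce the theorem.

\subsection{The sharp $\ell^p$ bound for $K$}

Let $F=I-cS+\Gamma$. Both $W$ and $B$ have mass one, so by~\eqref{eq:corr} the mass of $F$ is $v=\lambda+\|P\|_1>0$. Lemmas~\ref{lem:factor} and~\ref{lem:corr} give
\begin{equation}\label{eq:FG}
FG=\lambda g+PTf.
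\end{equation}
We pair this identity with $h$. Since $\langle(\tau_k+\tau_{-k})G,h\rangle=2\|G\|_p^p-\cE_k$,
\[
\langle FG,h\rangle=v\|G\|_p^p+c\,\cE-\cN.
\]
Write $\Lambda=C_p^p\|f\|_p^p+(p-1)\|G\|_p^p$. By Lemma~\ref{lem:T} we have $\sum_xU(f,g)\le0$, which by the definition of $\delta$ means
\[
p\langle g,h\rangle\le\Lambda-\sum_x\delta(x).
\]
The same lemma gives $\|Tf\|_p\le C_p\|f\|_p$. By the inequalities of H\"older and Young,
\[
p\langle PTf,h\rangle\le\|P\|_1\,p\,\|Tf\|_p\|G\|_p^{p-1}\le\|P\|_1\,\Lambda.
\]
Substituting these three relations into~\eqref{eq:FG}, we arrive at
\[
\cD\le v\bigl(C_p^p\|f\|_p^p-\|G\|_p^p\bigr).
\]
Lemma~\ref{lem:diss} now gives~\eqref{eq:goal}, and Theorem~\ref{thm:main} follows from Remark~\ref{rem:red}.

\subsection{Comparison of Dirichlet forms and the case $p\le10$}\label{sec:small}

We start with pointwise inequalities. The lower bound in (a) below is the inequality of Stroock and Varopoulos~\cite{Stroock,Var}.

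\begin{lemma}\label{lem:point}
For real numbers $X\ne Y$ let
\[
E=(X-Y)\bigl(X\sgp{p-1}-Y\sgp{p-1}\bigr),\qquad Q=\bigl(X\sgp{p/2}-Y\sgp{p/2}\bigr)^2,\qquad\omega=\frac{Q}{\max\{|X|^p,|Y|^p,Q\}}.
\]
Then the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\frac{4(p-1)}{p^2}Q\le E\le2Q$.
\item $E\le\frac32Q$ if $p\le10$.
\item $E\le Q\sqrt{16/p^2+\zeta^2}$, where $\zeta=|X-Y|(\omega/Q)^{1/p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (a) is the Cauchy--Schwarz inequality for $\int_Y^X|r|^{p/2-1}dr$. For the rest we may assume $X=1$ and $Y=\pm r$ with $0\le r\le1$. We have the identity
\[
E=Q-Y\bigl(1-r^{p/2-1}\bigr)^2.
\]
If $Y\ge0$, then $E\le Q$. If $Y<0$, then $Q\ge1$, and the last term has modulus at most $1$. For $p\le10$ its modulus is at most $r(1-r^4)^2<\frac12$. This proves (a) and (b).

For (c), suppose first that $Y=r\in(0,1)$. Then $\zeta=1-r\le\log(1/r)$, and
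\[
\frac EQ\le\zeta\,\frac{1+r^{p/2}}{1-r^{p/2}}=\zeta\coth\Bigl(\frac p4\log\frac1r\Bigr)\le\zeta\coth\frac{p\zeta}4\le\sqrt{\zeta^2+\frac{16}{p^2}},
\]
because $\coth^2y\le1+y^{-2}$. If $Y=-r\le0$, then $Q\ge1$ and $1+r^{p-1}\le Q^{1/2}$. Thus
\[
E/Q\le(1+r)Q^{-1/2}\le(1+r)Q^{-1/p}=\zeta.\qedhere
\]
\end{proof}

A bar will denote the average of a quantity indexed by $k$ over the images of $k$ under the eight symmetries of the square. We have
\begin{equation}\label{eq:Q}
\cQ_k\le|k|^2\cQ,\qquad\overline{\cQ}_k\le\tfrac12|k|^2\cQ,\qquad\cQ\le\frac{p^2}{4(p-1)}\,\cE.
\end{equation}
The first bound follows from the triangle and Cauchy--Schwarz inequalities, and the third from Lemma~\ref{lem:point}(a). For the second we use Plancherel's theorem. The average of $1-\cos(k\cdot\xi)$ over sign changes of $k$ is
\[
1-\cos(k_1\xi_1)\cos(k_2\xi_2)\le k_1^2(1-\cos\xi_1)+k_2^2(1-\cos\xi_2),
\]
and we then average over the exchange of $k_1$ and $k_2$.

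Since $\Gamma$ is invariant, $\cN=\frac12\sum_k\Gamma(k)\overline{\cE}_k$. If $2\le p\le10$, then Lemma~\ref{lem:point}(b), \eqref{eq:Q} and~\eqref{eq:corr} give
\[
\cN\le\tfrac38M_2(\Gamma)\,\cQ\le\tfrac38\cdot0.0152\cdot\tfrac{25}9\,\cE\le0.016\,\cE\le c\,\cE.
\]
This proves Lemma~\ref{lem:diss} for $p\le10$.

\subsection{The case $p\ge10$ and the proof of Lemma~\ref{lem:diss}}\label{sec:large}

Let $p\ge10$. If $\lambda\sum_x\delta\ge p\cN$, there is nothing to prove. Otherwise Lemma~\ref{lem:point}(a) and~\eqref{eq:Q} give $\lambda\sum_x\delta\le\frac p2M_2(\Gamma)\cQ$, and so
\begin{equation}\label{eq:small}
2\sum_x\delta(x)\le\frac{0.0152}{0.32}\,p\,\cQ\le\frac p{20}\,\cQ.
\end{equation}
We show that~\eqref{eq:small} implies $\cN\le c\,\cE$. We first bound $f$ in terms of $G$, then bound the increments of $G$ in terms of $f$, and finally insert the result into Lemma~\ref{lem:point}(c).

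\medskip\noindent\emph{The size of $f$.}
By Lemma~\ref{lem:U}(d),
\[
|g|^p+\delta_1=U(f,g)+C_p^p|f|^p\ge\tfrac12C_p^p|f|^p.
\]
Moreover $\delta_2\ge(|g|^{p/2}-|G|^{p/2})^2$. Indeed, the difference of the two sides is at least
\[
2|G|^{p/2}\Bigl(|g|^{p/2}-|G|^{p/2}-\tfrac p2|G|^{p/2-1}\bigl(|g|-|G|\bigr)\Bigr)\ge0.
\]
Together these give the pointwise bound
\begin{equation}\label{eq:f}
|C_pf|^{p/2}\le\sqrt2\,\bigl(|u|+\sqrt{\delta_1}+\sqrt{\delta_2}\bigr)\le\sqrt2\,\bigl(|u|+\sqrt{2\delta}\bigr).
\end{equation}

Fix $k$ with $|k|_1\ge2$, so that $|k|\ge\sqrt2$. Let $\omega_k(x)$ be the number $\omega$ of Lemma~\ref{lem:point} for $X=G(x)$ and $Y=G(x+k)$, with $\omega_k(x)=0$ if these values agree. Then $\omega_k\le1$ and $\omega_ku^2\le|\nabla_ku|^2$. By~\eqref{eq:Q}, for every $y\in\Z^2$,
\[
\|\tau_yu\|_{\ell^2(\omega_k)}\le\|u\|_{\ell^2(\omega_k)}+\|\nabla_yu\|_2\le\bigl(|k|+|y|\bigr)\sqrt{\cQ}.
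\]
Suppose that $|y|\le|k|+\rho$ with $\rho\ge0$, and abbreviate $q_k=\frac12|k|^2\cQ$. From~\eqref{eq:f} and~\eqref{eq:small} we get
\[
\bigl\|C_p\tau_yf\bigr\|_{\ell^p(\omega_k)}^{p/2}\le\sqrt{2\cQ}\,\Bigl(2|k|+\rho+\sqrt{p/20}\Bigr)\le\sqrt{q_k}\,\Bigl(4+\sqrt2\rho+\sqrt{p/10}\Bigr).
\]
Since $1\le\sqrt{p/10}\le5^{p/10-1}$, the last bracket is at most $(5+\sqrt2\rho)^{p/10}$. Hence
\begin{equation}\label{eq:shift}
\|\tau_yf\|_{\ell^p(\omega_k)}\le\frac{(5+\sqrt2\rho)^{1/5}}{p-1}\,q_k^{1/p}\qquad\text{whenever }|y|\le|k|+\rho.
\end{equation}

\medskip\noindent\emph{The increments of $G$.}
Join $0$ to $k$ by a monotone lattice path. It has $|k|_1$ edges, and all its vertices have norm at most $|k|$. For an edge from $y$ to $y+e$,
\[
G(x+y+e)-G(x+y)=\sum_j\bigl(K(j+e)-K(j)\bigr)\,f(x+y-j).
\]
As $y-j=(y+e)-(j+e)$, we have $|y-j|\le|k|+\rho_j$ with $\rho_j=\min\{|j|,|j+e|\}$. Minkowski's inequality and~\eqref{eq:shift} yield
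\begin{equation}\label{eq:incr}
\|\nabla_kG\|_{\ell^p(\omega_k)}\le\frac{|k|_1\,\Theta}{p-1}\,q_k^{1/p},\qquad\Theta=\sum_j\bigl|K(j+e)-K(j)\bigr|\,(5+\sqrt2\rho_j)^{1/5}.
\end{equation}
By symmetry $\Theta$ does not depend on the unit vector $e$. We take $e=e_1$ and sum along rows. The row $j_2=0$ contributes nothing. For $m\ge1$, the function $\kappa(r,m)=rm/(r^2+m^2)^2$ of $r\ge0$ increases up to $r=m/\sqrt3$ and then decreases, and
\[
\int_0^\infty|\partial_r\kappa(r,m)|\,dr=\frac{3\sqrt3}{8m^2},\qquad\int_0^\infty r\,|\partial_r\kappa(r,m)|\,dr=\frac5{8m}.
\]
So the mean of $r$ with respect to the measure $|\partial_r\kappa|\,dr$ is less than $m$. On the edge from $(i,m)$ to $(i+1,m)$, with $i\ge0$, we have $\rho_j\le r+m$ for all $r\in[i,i+1]$. Counting the four quadrants and applying Jensen's inequality, we find
\begin{align*}
\Theta&\le\frac8\pi\sum_{m\ge1}\int_0^\infty|\partial_r\kappa(r,m)|\,\bigl(5+\sqrt2(r+m)\bigr)^{1/5}dr\\
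&\le\frac{3\sqrt3}\pi\sum_{m\ge1}\frac{(5+3m)^{1/5}}{m^2}\le1.654\cdot2.72<4.5.
\end{align*}
Here the first five terms of the series add up to less than $2.292$, and the remainder is at most $4^{1/5}\int_{5.5}^\infty r^{-9/5}dr<0.422$.

\medskip\noindent\emph{The comparison.}
We apply Lemma~\ref{lem:point}(c) to the pairs $G(x)$, $G(x+k)$, sum over $x$, and average over the images of $k$. The weights $|\nabla_ku|^2$ then have total mass $\overline{\cQ}_k$. The integral of $\zeta^p$ against them is the average $\overline Z_k$ of $Z_k=\|\nabla_kG\|_{\ell^p(\omega_k)}^p$. The inequalities of Cauchy--Schwarz and H\"older give
\[
\overline{\cE}_k\le\Bigl(\frac{16}{p^2}\,\overline{\cQ}_k^{\,2}+\overline Z_k^{\,2/p}\,\overline{\cQ}_k^{\,2-2/p}\Bigr)^{1/2}\le q_k\Bigl(\frac{16}{p^2}+\frac{|k|_1^2\,\Theta^2}{(p-1)^2}\Bigr)^{1/2},
\]
where we used $\overline{\cQ}_k\le q_k$ and~\eqref{eq:incr}. Now $|k|_1\ge2$ and $p'=p/(p-1)\le10/9$. The last inequality of~\eqref{eq:Q} therefore gives
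\[
\overline{\cE}_k\le\tfrac12|k|^2|k|_1\cdot\frac{p'}4\sqrt{4+(p'\Theta)^2}\;\cE\le\tfrac12|k|^2|k|_1\cdot\frac{5\sqrt{29}}{18}\,\cE\le\tfrac34|k|^2|k|_1\,\cE.
\]
The resulting bound also holds for $|k|_1=1$, where $\overline{\cE}_k=\frac12\cE$, and for $k=0$. Summing it against $\Gamma$ and using~\eqref{eq:corr}, we conclude that
\[
\cN\le\tfrac38M_3(\Gamma)\,\cE\le0.0184\,\cE\le c\,\cE.
\]
Hence $\cD\ge0$. This completes the proof of Lemma~\ref{lem:diss}, and with it the proof of Theorem~\ref{thm:main}.

\subsection{The real part and the proof of Proposition~\ref{prop:real}}\label{sec:real}

Let $1<p<\infty$. The kernel of $R=R^{(11)}_{\dis}-R^{(22)}_{\dis}$ is $R(n)=\pi^{-1}\operatorname{Re}(n_1+in_2)^{-2}$. It is summable along each row, and the partial fraction expansion of $\pi^2\cos\pi z/\sin^2\pi z$ gives
\[
\sum_{n_1}(-1)^{n_1}R(n_1,m)=-\frac{\pi\cosh\pi m}{\sinh^2\pi m}\quad(m\ne0),\qquad\sum_{n_1}(-1)^{n_1}R(n_1,0)=-\frac\pi6.
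\]
Let $f(x)=(-1)^{x_1}$ on $[1,N_1]\times[1,N_2]$ and $f=0$ elsewhere. By H\"older's inequality,
\[
\|R\|_{\ell^p\to\ell^p}\ge\frac{|\langle Rf,f\rangle|}{N_1N_2}=\Bigl|\sum_n\Bigl(1-\frac{|n_1|}{N_1}\Bigr)_+\Bigl(1-\frac{|n_2|}{N_2}\Bigr)_+(-1)^{n_1}R(n)\Bigr|.
\]
Letting first $N_1$ and then $N_2$ tend to infinity gives the lower bound in the proposition. The terms with $m\le2$ already bring it above $1.09$.

\section*{AI disclosure statement}

The proofs and the text of this paper were produced by an AI system. The numerical values were not checked by machine. Each of them can be recomputed from the formulae given above.

\begin{thebibliography}{99}

\bibitem{BKim}
R.~Ba\~nuelos and D.~Kim,
Discrete analogues of second-order Riesz transforms,
arXiv:2504.18739.

\bibitem{BKK}
R.~Ba\~nuelos, D.~Kim and M.~Kwa\'snicki,
Sharp $\ell^p$ inequalities for discrete singular integrals on the lattice $\Z^d$,
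arXiv:2209.09737.

\bibitem{BK}
R.~Ba\~nuelos and M.~Kwa\'snicki,
On the $\ell^p$-norm of the discrete Hilbert transform,
\emph{Duke Math.\ J.}~\textbf{168} (2019), 471--504.

\bibitem{BMH}
R.~Ba\~nuelos and P.~J.~M\'endez-Hern\'andez,
Space-time Brownian motion and the Beurling--Ahlfors transform,
\emph{Indiana Univ.\ Math.\ J.}~\textbf{52} (2003), 981--990.

\bibitem{B84}
D.~L.~Burkholder,
Boundary value problems and sharp inequalities for martingale transforms,
\emph{Ann.\ Probab.}~\textbf{12} (1984), 647--702.

\bibitem{B91}
D.~L.~Burkholder,
Explorations in martingale theory and its applications,
in \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX---1989},
Lecture Notes in Math.~\textbf{1464}, Springer, 1991, pp.~1--66.

\bibitem{CZ}
A.~P.~Calder\'on and A.~Zygmund,
Singular integrals and periodic functions,
\emph{Studia Math.}~\textbf{14} (1954), 249--271.

\bibitem{Collatz}
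L.~Collatz,
\emph{The Numerical Treatment of Differential Equations},
third edition, Springer, 1960.

\bibitem{DP14}
K.~Domelevo and S.~Petermichl,
Sharp $L^p$ estimates for discrete second order Riesz transforms,
\emph{Adv.\ Math.}~\textbf{262} (2014), 932--952.

\bibitem{DP26}
K.~Domelevo and S.~Petermichl,
The sharp $L^p$ bound for the imaginary part of the Beurling--Ahlfors operator on the lattice,
arXiv:2609.13573.

\bibitem{GMSS}
S.~Geiss, S.~Montgomery-Smith and E.~Saksman,
On singular integral and martingale transforms,
\emph{Trans.\ Amer.\ Math.\ Soc.}~\textbf{362} (2010), 553--575.

\bibitem{NV}
F.~Nazarov and A.~Volberg,
Heating of the Ahlfors--Beurling operator, and estimates of its norm,
\emph{St.\ Petersburg Math.\ J.}~\textbf{15} (2004), 563--573.

\bibitem{Pich}
S.~K.~Pichorides,
On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov,
\emph{Studia Math.}~\textbf{44} (1972), 165--179.

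\bibitem{Riesz}
M.~Riesz,
Sur les fonctions conjugu\'ees,
\emph{Math.\ Z.}~\textbf{27} (1928), 218--244.

\bibitem{STX}
J.~Shao, H.~Tang and Z.~Xu,
Optimal dimension-dependent $\ell^p$ and $\ell^{1,\infty}$ estimates of the discrete Riesz transforms,
arXiv:2606.19841.

\bibitem{Stroock}
D.~W.~Stroock,
\emph{An Introduction to the Theory of Large Deviations},
Springer, 1984.

\bibitem{TX}
H.~Tang and Z.~Xu,
Optimal dimension-dependent $\ell^p$ and $\ell^{1,\infty}$ estimates of the second-order discrete Riesz transforms,
arXiv:2609.09770.

\bibitem{Var}
N.~Th.~Varopoulos,
Hardy--Littlewood theory for semigroups,
\emph{J.\ Funct.\ Anal.}~\textbf{63} (1985), 240--260.

\end{thebibliography}
\end{document}
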